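\documentclass[a4paper,abstracton,11pt]{scrartcl}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\title{Asymmetric spanning trees and subgraphs of graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is asymmetric if the identity is its only automorphism. Let $G$ be a finite connected graph with sufficiently large minimum degree $\delta$ and with maximum degree $\Delta$. We prove that $G$ has an asymmetric spanning tree if $\Delta\le 2\delta-C\ln\delta$, where $C$ is an absolute constant. In particular, every finite connected regular graph of large degree has one, which confirms for such degrees a suggestion of Kwa\'sny and Stawiski. We also prove that $G$ has a connected asymmetric spanning subgraph if $\Delta\le 2^\delta-2^{3\delta/4}$. These conclusions can fail for $\Delta=2\delta$ and $\Delta=2^\delta$ respectively, so both thresholds are determined asymptotically.
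\end{abstract}

All graphs in this note are simple, and they are finite unless we say otherwise. A graph is \emph{asymmetric} if it has no automorphism besides the identity. The \emph{distinguishing index} $D'(G)$, defined by Kalinowski and Pil\'sniak \cite{KP}, is the smallest number of colors with which the edges of $G$ can be colored so that no other automorphism respects the colors. If $G$ has an asymmetric spanning subgraph, then coloring its edges red and the rest blue shows that $D'(G)\le2$. Such a subgraph is a stronger thing to ask for than a distinguishing coloring. A coloring only has to destroy the symmetries of $G$, whereas a subgraph must also avoid all the symmetries that deleting edges can create.

Stawiski and Wilson \cite{SW} singled out the existence of asymmetric spanning subgraphs as a problem in its own right. Building on work of Babai \cite{Babai} on trees, they found an asymmetric spanning forest in every connected regular graph of infinite degree. They also proved that $D'(G)\le3$ when all degrees are infinite and each degree $\alpha$ occurs at most $2^\alpha$ times, and they asked whether two colors suffice.

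For finite degrees, the general results that we know of concern colorings only. Lehner, Pil\'sniak, and Stawiski \cite{LPS} gave the bound $D'(G)\le3$ for connected regular graphs other than $K_2$, and Grech and Kisielewicz \cite{GK} proved it whenever the maximum degree $\Delta$ is at most twice the minimum degree $\delta$. Kwa\'sny and Stawiski \cite{KS} showed that two colors suffice for connected regular graphs of order at least $7$. In the first version of that paper they suggested that most regular graphs should even have an asymmetric spanning tree. For connected graphs with $\delta\ge2$, Imrich, Kalinowski, Pil\'sniak, and Wo\'zniak \cite{IKPW} conjectured that $D'(G)\le\lceil\Delta^{1/\delta}\rceil+1$. (A proof of this inequality was announced in \cite{AS}, but it is still listed as open in \cite{LPS}.)

We will determine asymptotically how large $\Delta$ may be, in terms of $\delta$, if every connected graph with these degrees is to have an asymmetric spanning tree or subgraph. By Theorem \ref{thm:tree} the answer for trees is $(2-o(1))\delta$. Thus \emph{every} connected regular graph of large degree has an asymmetric spanning tree, whatever its order or connectivity. By Theorem \ref{thm:subgraph} the answer for subgraphs is $(1-o(1))2^\delta$. This is a finite counterpart of the question of Stawiski and Wilson, with a spanning subgraph in place of a coloring. Both theorems require $\delta$ to exceed an absolute constant, and we prove nothing new about infinite graphs.

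Moving leaves or small subtrees has been used to produce many non-isomorphic spanning trees \cite{Beke,BMS,Lee}, and Yan and Zhang \cite{YZ} use depth-first search trees for that purpose. We use similar moves, but we have to make the different parts of a single subgraph non-isomorphic. In both proofs we set aside small pieces that can be attached to a tree in several ways, and we arrange that every automorphism of the resulting graph preserves that tree.

We first fix our terminology. In a rooted tree, the \emph{branch} at a vertex $v$ consists of $v$ and its descendants, and is rooted at $v$. The branches at the children of $v$ are its \emph{child branches}, and they are \emph{siblings} of each other. A \emph{leaf} is a vertex without children. A rooted tree, possibly with labels on some vertices, is \emph{rigid} if only the identity preserves the tree, the root, and the labels. Equivalently, no two sibling branches are isomorphic. We write $e(A,B)$ for the number of edges between disjoint vertex sets $A$ and $B$.

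By \emph{Hall's theorem} we will mean the following consequence of it. If every vertex on one side of a bipartite graph has degree at least $jm$, and every vertex on the other side has degree at most $m$, where $m>0$, then the vertices on the first side can be given pairwise disjoint sets of $j$ neighbors. We also use two facts from \cite{AlonSpencer}. By Chernoff's bound, a binomial variable with mean $\mu$ falls outside $[\mu/2,2\mu]$ with probability at most $2e^{-\mu/8}$. By the local lemma, finitely many events of probability at most $p$ can all be avoided if each is mutually independent of all but $m$ of the others and $ep(m+1)\le1$.

Our first lemma is a form of the usual recursion for counting distinguishing colorings of trees; see for instance Cheng \cite{Cheng}.

\begin{lem}\label{lem:count}
Let $1\le j<M$, and let $A_1,\dots,A_j$ be sets with at least $M$ elements each. Then there are at least $M$ different sets $\{a_1,\dots,a_j\}$ in which the elements $a_i\in A_i$ are pairwise distinct.
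\end{lem}
\begin{proof}
There are at least $M(M-1)\cdots(M-j+1)$ suitable sequences, and each set comes from at most $j!$ of them. This leaves at least $\binom Mj\ge M$ sets.
\end{proof}

To construct an asymmetric spanning tree, we will first eliminate the symmetries between small branches. Call a rooted tree \emph{graded} if sibling branches always have different orders, and \emph{$s$-graded} if this holds for sibling branches of order at most $s$. Graded trees are rigid. A vertex $u$ of a graph is a \emph{possible root} if the graph has a graded spanning tree rooted at $u$.

\begin{lem}\label{lem:roots}
If a graph of order at least $2$ has a possible root, then it has either three possible roots or two possible roots of degree $1$.
\end{lem}
\begin{proof}
In a graded tree, each child branch of the root contains a leaf at which the tree can be rerooted so as to remain graded. To find it, walk down into that branch. On reaching a non-leaf $v$, let $c$ be the number of vertices outside the branch at $v$. Continue into the child branch of order $c$ if there is one, and into any child branch otherwise. When we reroot at the leaf where the walk ends, each such $v$ loses the child branch that we entered and gains one of order $c$, and the old root only loses a child branch. So the tree is still graded.

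Hence there are at least two possible roots. Suppose that there are exactly two, let $u$ be either of them, and let $T$ be a graded spanning tree rooted at $u$. By the previous paragraph, $u$ has only one child. It remains to rule out an edge $uw$ outside $T$.

Such an edge closes a cycle $Z$ through $u$. Deleting the edges of $Z$ from $T+uw$ leaves a graded tree rooted at each vertex of $Z$. Let $z$ be a vertex of $Z$ whose tree is largest, and let $z'$ and $z''$ be its neighbors on $Z$. Root $T+uw-zz'$ at $z'$. At each vertex of $Z$ other than $z$, the child branch that continues along $Z$ contains the tree at $z$, so it is larger than its siblings. Thus this spanning tree is graded. Therefore $z'$ is a possible root, and by symmetry so is $z''$. Neither of them is a leaf of the tree just constructed, so the first paragraph gives a third possible root, a contradiction.
\end{proof}

For the next lemma we need a theorem of Kaneko \cite{Kaneko}. It says that a connected graph $F\ne K_3$ has a spanning tree in which no two vertices of degree $1$ share a neighbor, provided that $F-S$ has fewer than $2|S|$ isolated vertices for every nonempty vertex set $S$.

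\begin{lem}\label{lem:graded}
Let $d\ge3$, let $F$ be a connected graph whose degrees all lie between $d$ and $2d-2$, and let $r$ be a vertex of $F$. Then $F$ has a $(d/3)$-graded spanning tree rooted at $r$.
\end{lem}
\begin{proof}
For nonempty $S$, the graph $F-S$ has at most $(2d-2)|S|/d<2|S|$ isolated vertices. So Kaneko's theorem gives a $1$-graded spanning tree rooted at $r$.

Let $2\le s\le d/3$, and suppose that there is an $(s-1)$-graded spanning tree rooted at $r$. Choose such a tree $T$ minimizing $\sum_v\max(0,n_v-1)$, where $n_v$ is the number of child branches of $v$ of order $s$. It suffices to show that this sum is zero, so suppose that it is not.

The branches of order $s$ are graded and pairwise disjoint, and they avoid the set $P=\{v:n_v\ge1\}$. For such a branch $U$, an \emph{exit} is an edge of $F$ from a possible root of the induced subgraph $F[U]$ to a vertex outside $U$. By Lemma \ref{lem:roots}, the number of exits of $U$ is at least
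\[
\min\{3(d-s+1),\,2(d-1)\}=2d-2.
\]

For each $p\in P$ select one child branch $U(p)$ of order $s$, and let $U_0$ be a branch of order $s$ that was not selected. Starting from $U_0$, repeatedly follow an exit that ends at some $p\in P$ and pass to $U(p)$. If $m$ vertices of $P$ can be reached in this way, then $m+1$ branches can be reached. Together they have at least $(m+1)(2d-2)$ exits, and these cannot all end at those $m$ vertices. Hence there are distinct $p_1,\dots,p_j\in P$, where $j\ge0$, with the following property. Writing $U_i=U(p_i)$, each $U_{i-1}$ has an exit ending at $p_i$, and $U_j$ has an exit ending at a vertex $w\notin P$.

Detach $U_0,\dots,U_j$ from $T$ and reattach them, in this order, by these exits. On each $U_i$ use a graded spanning tree rooted at its end of the exit. This produces a spanning tree $T'$, even if $w$ lies in some $U_i$ with $i<j$.

In $T'$, every vertex of $P\cup\{w\}$ has a child branch of order at least $s$. A branch of $T'$ of order at most $s$ therefore avoids $P\cup\{w\}$, so it is either a branch of $T$ or a branch of one of the new graded trees. It follows that $T'$ is $(s-1)$-graded. Moreover, $n_v$ has not increased at any $v\ne w$, we now have $n_w=1$, and $n_v$ has decreased at the former parent of $U_0$, where it was at least $2$. This contradicts the choice of $T$.
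\end{proof}

The factor $2$ in the following theorem is best possible. A spanning tree of $K_{\delta,2\delta}$ has $3\delta-1$ edges, so at least $\delta+1$ vertices on the larger side have degree $1$ in it. Two of these share a neighbor and can be exchanged.

\begin{thm}\label{thm:tree}
There are constants $C$ and $\delta_0$ such that every connected graph $G$ with minimum degree $\delta\ge\delta_0$ and maximum degree $\Delta\le2\delta-C\ln\delta$ has an asymmetric spanning tree.
\end{thm}
\begin{proof}
We assume throughout that $\delta$ is large. Put
\[
C=10^{13},\qquad t=\lceil20\ln\delta\rceil,\qquad d=\delta-10^{11}t,\qquad b=\lceil\log_2(2\delta)\rceil.
\]
Then $\Delta\le2d-2$, $\Delta<2^b$, and $(t-1)/6\ge b+1$.

Let $Q$ be the tree of order $11$ obtained from a path $u_1u_2u_3$ and two further paths of order $4$ by joining $u_1$ to an end of one of them and to an inner vertex of the other. It has two vertices of degree $3$, only one of which is adjacent to a vertex of degree $1$, and at each of them the two pendant paths differ in length. So $Q$ is asymmetric. For $i=1,2,3$, let $Q_i$ be $Q$ rooted at $u_i$. These rooted trees are rigid and pairwise non-isomorphic. None of them is graded, since $u_1$ always has two child branches of order $4$.

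We begin by scattering copies of $Q$ over $G$. Number its remaining vertices $u_4,\dots,u_{11}$ so that every $u_j$ with $j>1$ has exactly one earlier neighbor. Choose disjoint random sets $V_1,\dots,V_{11}$ by placing each vertex of $G$, independently, in $V_i$ with probability $p_i=2\cdot10^{i-1}t/\delta$. We want every vertex to have between $p_i\delta/2$ and $4p_i\delta$ neighbors in each $V_i$. For a given vertex this fails with probability at most $22e^{-t/4}\le22\delta^{-5}$, and each failure is independent of all but $4\delta^2$ others. So the local lemma provides such sets.

For each edge $u_iu_j$ of $Q$ with $i<j$, Hall's theorem gives a matching of $V_i$ into $V_j$. Following these matchings from the vertices of $V_1$, we obtain disjoint copies of $Q$. We call them \emph{tokens}, and we call their vertices in $V_1$ their \emph{centers}. Every vertex of $G$ is adjacent to at least $t$ centers and to at most $10^{11}t$ vertices of tokens. Let $G'$ be obtained from $G$ by deleting all tokens, and call its components \emph{regions}. Lemma \ref{lem:graded} applies to each region. A \emph{part} is a region or a token.

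The parts can be listed as follows. Start with any region, and repeatedly append a new part adjacent to one already listed, taking a region whenever possible. In such a list, each region is adjacent to at most one earlier token. Since each region is adjacent to at least $t$ tokens, the last part is a token $Q^*$, and $G-Q^*$ is connected. Let $r\in V(G')$ be a neighbor of the vertex $u_3$ of $Q^*$. We reserve $Q^*$ for the end of the proof and no longer count it as a token or a part.

List the parts of $G-Q^*$ afresh by the same rule, starting with the region of $r$. For each part but the first, choose an \emph{entry edge} joining it to an earlier part. Root the first region at $r$ and every other region at its end of its entry edge. By Lemma \ref{lem:graded}, give each region a $(d/3)$-graded spanning tree with this root. Call a branch \emph{large} if its order exceeds $d/3$, and \emph{small} otherwise. A \emph{base} is a minimal large branch of the tree of a region. The bases are graded and pairwise disjoint.

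Give weight $1/\Delta$ to each edge of $G$ between a base and a center. The total weight at any vertex is at most $1$, and the total weight at any base is at least $(d/3)(t-1)/\Delta\ge b+1$. By the integrality of maximum flows, some matching among these edges covers $b+1$ vertices of every base. At most one of the tokens matched to a base precedes its region in the list. So for each base we can keep $b$ matching edges that lead to later tokens. Call these edges \emph{ties}, and let each tie replace the entry edge of its token. Every entry edge still leads to an earlier part. Hence the entry edges, the tokens, and the trees of the regions form a spanning tree $T_1$ of $G-Q^*$, which we root at $r$.

Call a token \emph{free} if no region lies below it in $T_1$. Deleting all free tokens from $T_1$ leaves a tree $T_0$ containing every region. We claim that
\begin{enumerate}[(i)]
\item no two small sibling branches of $T_0$ are isomorphic,
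\item no branch of $T_0$ is isomorphic to $Q_1$, $Q_2$, or $Q_3$, and
\item every minimal large branch of $T_0$ is a base whose $b$ ties all lead to free tokens.
\end{enumerate}
Indeed, a branch of $T_0$ that contains a whole part contains a whole region, and so is large. A small branch is therefore a proper branch of a single part, and its small siblings lie in the same part. Now (i) and (ii) hold because the trees of the regions are $(d/3)$-graded and the tokens are asymmetric of order $11$. For the same reason, a minimal large branch contains no part below the part of its root. It thus lies in one part, which must be a region, and no token is attached to it in $T_0$. This gives (iii).

A \emph{marking} is a set of vertices of $G'$, each of which is tied to a free token; we regard the marks as labels. We show by induction that every large branch of $T_0$ has at least $2^b$ pairwise non-isomorphic rigid markings. A minimal large branch is rigid and has $b$ vertices available for marking by (iii), so the statement holds for it. In any other large branch, the root has between $1$ and $\Delta<2^b$ large child branches. We apply Lemma \ref{lem:count} to the isomorphism types of their rigid markings, and we leave the small child branches unmarked, which is harmless by (i). This completes the induction. Fix a rigid marking of $T_0$.

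By Hall's theorem, the vertices $u_2$ of the free tokens can be matched into $G'$. We now extend $T_0$ to a spanning tree $T$ of $G$. At each marked vertex, attach its token by the tie. Attach every other free token by the matching edge at its vertex $u_2$. Finally, join the vertex $u_3$ of $Q^*$ to $r$. Each vertex of $T_0$ receives at most one copy of each $Q_i$.

Consider the rooted trees of order $11$ that can be cut off from $T$ by deleting an edge. None contains $r$, since it would then properly contain $Q^*$ or contain all of $T_0$. Each is therefore a branch of $T$, and so is either a newly attached copy of $Q$ or a branch of $T_0$. By (ii), those isomorphic to some $Q_i$ are exactly the newly attached copies. Consequently every automorphism of $T$ preserves $T_0$, fixes $r$, and preserves the set of marked vertices. It therefore fixes $T_0$ pointwise, and then it fixes each attached copy pointwise as well.
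\end{proof}

Regular graphs satisfy the hypothesis once their degree is large, so we obtain the case suggested in \cite{KS}.

\begin{cor}\label{cor:regular}
Every connected regular graph of sufficiently large degree has an asymmetric spanning tree.
\end{cor}

When $\Delta\ge2\delta$ we must allow cycles. We will still build the subgraph around a tree, but an automorphism could now carry that tree to a different one. The next lemma limits how this can happen. Call a vertex set $X$ of a graph $H$ \emph{removable} if $H-X$ is a tree and, for every $x\in X$, the neighbors of $x$ in this tree lie on a path of it.

\begin{lem}\label{lem:removable}
Let $X$ and $X'$ be removable sets of the same size in a graph $H$. Put $D=X\setminus X'$, $D'=X'\setminus X$, and $R=V(H)\setminus(X\cup X')$. Then $e(D,R)$ and $e(D',R)$ are both at most $4|D|$.
\end{lem}
\begin{proof}
Since $|D|=|D'|$, by symmetry it suffices to bound $e(D',R)$, and we may assume that $D\ne\emptyset$. Call a component of $H[R]$ \emph{passable} if at least two edges join it to $D$. The tree $H-X'$ has vertex set $R\cup D$. If we root it in $D$, then every passable component contains the parent of a vertex of $D$. Hence there are at most $|D|$ passable components.

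Let $z\in D'$. Its neighbors in $R$ belong to different components of $H[R]$, because $H-X$ has no cycles. They also lie on a path of $H-X'$. For each of them except the first and the last, this path leaves its component in both directions, so that component is passable.

Now root the tree $H-X$ anywhere. At most one neighbor of $z$ is its parent, so $z$ has at least $e(\{z\},R)-3$ children in passable components. Each such child is the vertex of its component nearest to the root. Thus no component is counted twice as $z$ ranges over $D'$, and $e(D',R)-3|D'|\le|D|$.
\end{proof}

The main term in our second theorem is also best possible. Consider a spanning subgraph of $K_{\delta,2^\delta}$, where $\delta\ge2$. If two vertices on the larger side have the same neighborhood, then they can be exchanged. Otherwise every subset of the smaller side occurs exactly once as a neighborhood, and every permutation of that side extends to an automorphism.

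\begin{thm}\label{thm:subgraph}
There is a constant $\delta_0$ such that every connected graph $G$ with minimum degree $\delta\ge\delta_0$ and maximum degree $\Delta\le2^\delta-2^{3\delta/4}$ has a connected asymmetric spanning subgraph.
\end{thm}
\begin{proof}
Again we assume that $\delta$ is large, and we put $k=\lfloor\delta/5\rfloor$. Among the vertices of $G$ that are not cut vertices, let $r$ be one of least degree. Let $T$ be a depth-first search tree rooted at $r$, so that every edge of $G$ joins a vertex to one of its ancestors. Then $r$ has just one child. Let $X$ be the set of vertices whose branches have order at most $2$, and let $S$ be the tree $T-X$. Our subgraph $H$ will consist of $S$ and some edges incident with $X$.

For $x\in X$, consider the ancestors of $x$ adjacent to it in $G$. Discard $r$, and if the parent of $x$ belongs to $X$, discard the grandparent of $x$ too. At least $\delta-2$ ancestors remain, and the parent is among them. Let $A(x)$ consist of $\delta$ of them including the parent, or of all of them if fewer than $\delta$ remain. In $H$, the vertex $x$ will be joined to no ancestor outside $A(x)$.

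If $x$ is a leaf with parent in $S$ and $|A(x)|<\delta$, then $x$ has degree $\delta$ and is adjacent to $r$. As $x$ is not a cut vertex, $r$ then has degree $\delta$ as well. So there are at most $\delta$ such leaves.

Call $w$ a \emph{hub} if $w\in A(x)$ for at least $2\delta^2$ vertices $x$. All hubs lie in $S$. By Hall's theorem we can assign to each hub $w$ a set of $2\delta$ vertices $x$ with $w\in A(x)$, so that these sets are disjoint. Order the leaves of $T$ arbitrarily. Give $x\in X$ an \emph{anchor} in $A(x)$ by the first of the following rules that applies.
\begin{enumerate}[(a)]
\item If $x$ is assigned to a hub, then its anchor is that hub.
\item If $x$ is not a leaf, or $|A(x)|<\delta$, or $x$ is the first or second leaf among the children of its parent, then its anchor is its parent.
\item If $A(x)$ contains a non-hub, then its anchor is any such vertex.
\end{enumerate}
Every vertex is the anchor of at most $2\delta^2$ leaves. For a non-hub this holds by definition, and for a hub the number is at most $2\delta+\delta+2$.

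If no rule applies, call $x$ \emph{loose}. A loose vertex $x$ is a leaf, and $A(x)$ consists of $\delta$ hubs. Let $X^*$ and $T^*$ be obtained from $X$ and $T$ by deleting the loose vertices. By (b), this creates no new leaves. The edges of $T^*$ and the edges joining vertices to their anchors will be called \emph{basic}. We put all of them in $H$, so every hub has degree at least $2\delta$ in $H$.

Next we add edges that will force automorphisms to preserve $X$. For $x\in X^*$, let $B(x)$ be the set of non-hubs in $A(x)$ other than the parent and the anchor of $x$. There is a set $W$ of non-hubs of $S$ such that, for all $x\in X^*$,
\[
|B(x)\cap W|\le\delta/100,\qquad\text{and}\qquad |B(x)\cap W|\ge20\ \text{ if }\ |B(x)|\ge\delta/2.
\]
To see this, put each non-hub of $S$ in $W$ independently with probability $1/200$. The requirement for $x$ fails with probability at most $4e^{-\delta/3200}$, and $B(x)$ meets at most $2\delta^3$ other sets $B(y)$. So the local lemma applies.

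Join each $x\in X^*$ to all of $B(x)\cap W$. If $|B(x)|<\delta/2$, join $x$ also to $20$ hubs in $A(x)$. Consider the vertices of $W$ that now have degree $k$ and are incident with at least $k/2$ non-basic edges. Since $k/2\ge\delta/100$, Hall's theorem matches them into $X^*$ by non-basic edges. Delete this matching. No further edges will be added at $W$, so in the final graph
\begin{enumerate}[(1)]
\item if a vertex of $W$ has degree $k$, then more than half of its edges are basic.
\end{enumerate}

At this point each $x\in X^*$ has degree at most $\delta/100+23$. We raise its degree to exactly $k$ by joining it to further vertices of $A(x)\setminus W$. At least $0.98\delta$ vertices are available, all of them in $S$, and between $0.18\delta$ and $0.2\delta$ of them are needed. By Stirling's formula there are at least $L=2^{3\delta/5}$ ways to do this. We call them the \emph{completions} at $x$. They can be chosen independently for different $x$, and we postpone the choice.

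Finally, we join each loose vertex $x$ to a subset of $A(x)$ whose size is at least $19$ and different from $k$. The number of such subsets is at least
\[
2^\delta-\binom{\delta}{k}-\delta^{19}\ge2^\delta-2^{3\delta/4}\ge\Delta,
\]
and each of them is available to at most $\Delta$ vertices. By Hall's theorem we can therefore give the loose vertices pairwise different neighborhoods. This defines a connected spanning subgraph $H$, in which
\begin{enumerate}[(1)]
\setcounter{enumi}{1}
\item every vertex of $X$ has degree at most $\delta$, has at most one neighbor in $X$, and has at least $19$ neighbors that are hubs or belong to $W$.
\end{enumerate}

From now on, degrees and neighbors refer to $H$. We claim that, whichever completions are chosen, every automorphism $\sigma$ of $H$ preserves $X$. The set $X$ is removable, since $H-X=S$ and the neighbors in $S$ of a vertex of $X$ are among its ancestors. So $X'=\sigma(X)$ is removable too. Define $D$, $D'$, and $R$ as in Lemma \ref{lem:removable}. All hubs belong to $R$ because of their degrees.

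Let $Z$ be the set of vertices in $W\cap D'$ that have a neighbor in $D$. Each $z\in Z$ is the image of a vertex of $X$ with a neighbor of degree at most $\delta$. That vertex cannot be loose, so $z$ has degree $k$, and (1) applies to it. We count the basic edges at the vertices of $Z$, vertex by vertex. By Lemma \ref{lem:removable}, at most $4|D|$ of them lead to $R$. At most $|Z|\le|D|$ lead to $X'$, since $H[X']$ has maximum degree at most $1$. At most $2|D|$ lead to $D$, since a vertex of $X$ has at most two basic edges to $S$. By (1), the degrees in $Z$ therefore sum to at most $14|D|$. Now (2) and Lemma \ref{lem:removable} give
\[
19|D|\le e(D,R)+e(D,Z)\le4|D|+14|D|.
\]
Hence $D$ is empty, which proves the claim.

It follows that $\sigma$ preserves $S$, and also $X^*$, which is the set of vertices of degree $k$ in $X$. It fixes $r$, the only vertex of degree $1$, so it preserves depth in $S$. If the parent of $x\in X^*$ lies in $S$, then it is the deepest neighbor of $x$ in $S$. If two vertices of $X$ are adjacent, then the parent is the one with the deeper neighbor in $S$, because the child is not joined to its grandparent. Thus $\sigma$ induces an automorphism of the rooted tree $T^*$.

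Label each $x\in X^*$ by the set of depths of the ancestors adjacent to it. Then $\sigma$ preserves the labels, and different completions at $x$ give different labels. It suffices to choose the completions so that the labeled tree $T^*$ is rigid. For then $\sigma$ fixes $T^*$ pointwise, and it fixes the loose vertices because their neighborhoods differ.

Two sibling leaves $x$ and $y$ of $T^*$ can receive the same label only if the anchor of $y$ belongs to $A(x)$. For a given $x$ there are at most $2\delta^3$ such leaves $y$. So if we label sibling leaves one at a time, keeping their labels distinct, we always have at least $L-2\delta^3$ choices.

We prove by induction that, for every non-leaf $v$ of $T^*$, the branch at $v$ has at least $\Delta$ pairwise non-isomorphic rigid labelings arising from completions.
\begin{itemize}
\item Suppose that $v$ has only one child in $T^*$, and that this child is a leaf. By (b), the same is true in $T$, so $v\in X^*$. Both vertices carry labels, and there are at least $L^2\ge\Delta$ labelings.
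\item Suppose that $v$ has at least two children, all of them leaves. Give distinct labels to all but two of them. The choices for the last two then yield at least $(L-2\delta^3)^2/2\ge\Delta$ different sets of labels.
\item Otherwise $v$ has $j$ children that are not leaves, where $1\le j<\Delta$. Give distinct labels to the other children, and apply Lemma \ref{lem:count} to the isomorphism types of the rigid labelings of these $j$ child branches.
\end{itemize}
Taking $v=r$ gives the required rigid labeling of $T^*$.
\end{proof}

For $\Delta\le2^\delta$, the inequality conjectured in \cite{IKPW} would give $D'(G)\le3$. When $\delta$ is large, Theorem \ref{thm:subgraph} gives one color fewer in almost all of this range.

\begin{cor}
If $G$ is connected, its minimum degree $\delta$ is sufficiently large, and its maximum degree is at most $2^\delta-2^{3\delta/4}$, then $D'(G)\le2$.
\end{cor}

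The logarithmic term in Theorem \ref{thm:tree} comes from deleting the tokens before Lemma \ref{lem:graded} is applied, and we know of no example that requires it.

\begin{question}
If $\delta$ is sufficiently large, does every connected graph with minimum degree $\delta$ and maximum degree less than $2\delta$ have an asymmetric spanning tree?
\end{question}

Our method also leaves small degrees open. Cycles have no asymmetric spanning tree, and there are no asymmetric trees of orders $2$ to $6$. For regular graphs these may be the only obstacles.

\begin{question}
Does every connected regular graph of degree at least $3$ and order at least $7$ have an asymmetric spanning tree?
\end{question}

\end{document}
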